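\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Cannon--Thurston Maps without Ladders]
{Cannon--Thurston Maps for Trees of Hyperbolic Spaces without Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mitra's theorem that, in a hyperbolic tree of
hyperbolic metric spaces with quasi-isometrically embedded edge spaces, the
inclusion of each vertex space extends continuously to the Gromov boundary.
We replace the total space by a quasi-isometric graph in which distance from
the initial point of a vertex-space geodesic is monotone along that geodesic,
up to an additive constant. The theorem then follows from one application of
the four-point inequality. No ladders, nearest point projections or
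retractions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $H$ is a hyperbolic subgroup of a hyperbolic group $G$. The
inclusion $\Gamma_H\to\Gamma_G$ of Cayley graphs can distort distances badly,
so there is no obvious relation between the two Gromov boundaries. The same
difficulty arises for any embedding $i:Y\to X$ of one hyperbolic metric space
in another. Write $\widehat X=X\cup\partial X$ and
$\widehat Y=Y\cup\partial Y$.

\medskip
\noindent{\bf Question:} When is $i$ the restriction of a continuous map
$\hat\imath:\widehat Y\to\widehat X$?
\medskip

Such an $\hat\imath$ is called a {\bf Cannon--Thurston map}. Cannon and
Thurston \cite{CT} found one for the fiber group of a closed hyperbolic
3-manifold fibering over the circle, and Mitra \cite{Mi1} found one for every
hyperbolic normal subgroup of a hyperbolic group. Baker and Riley \cite{BR}
showed that a general hyperbolic subgroup need not have one. Our purpose is to
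give a simpler proof of the main theorem of Mitra's paper \cite{Mi2}, which
concerns the trees of spaces of Bestvina and Feighn \cite{BF}. The terms are
defined in Section 3.

\medskip
\noindent{\bf Theorem \ref{main}} \cite{Mi2}{\bf:}
{\it Suppose that $X$ is a tree of hyperbolic metric spaces with the
qi-embedded condition, and that $X$ is hyperbolic. Then the inclusion of every
vertex space $X_v$ in $X$ has a Cannon--Thurston map.}
\medskip

As in \cite{Mi2}, this yields Cannon--Thurston maps for the vertex and edge
groups of suitable splittings of hyperbolic groups (Corollary \ref{groups}).

The proof in \cite{Mi2} spreads a geodesic $\lambda\subset X_v$ through the
tree to form a set $B_\lambda$, now called a ladder. A series of lemmas on
nearest point projections produces a coarsely Lipschitz retraction of $X$ onto
$B_\lambda$. Hence $B_\lambda$ is quasiconvex, and a further estimate shows
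that it is far from the base point whenever $\lambda$ is. The survey \cite{Mj}
sketches this argument when the tree is a line or a ray and the gluing maps
are quasi-isometries; for that case see also \cite{Bo}. All the proofs of the
general theorem that we know use this retraction or a generalization of it. So
do the extensions to relatively hyperbolic spaces \cite{MP}, to metric bundles
\cite{MS} and to subtrees of spaces \cite{KS,HS}.

We use a single inequality instead. There is an explicit graph metric $\rho$,
quasi-isometric to the metric of $X$, such that
\begin{equation}\tag{$*$}
\rho(a,c)\le\rho(a,b)+C
\quad\text{if $c$ lies on a geodesic of $X_v$ from $a$ to $b$.}
\end{equation}
This is proved by a short induction on the integer $\rho(a,b)$. To see why it
helps, let $c$ be the center of a geodesic triangle in $X_v$ with vertices
$a,b$ and the base point $o$. By $(*)$, up to an additive constant, $c$ is no
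farther from $a$ than $o$ is, and no farther from $b$ than $o$ is. If $o$ is
near a $\rho$-geodesic from $a$ to $b$, hyperbolicity then forces $c$ to be
near $o$. So the geodesic of $X_v$ from $a$ to $b$ also passes near $o$, which
is what continuity at infinity requires. The argument depends on the
coefficient of $\rho(a,b)$ in $(*)$ being exactly one, and $\rho$ is designed
to achieve this.

Several ingredients come from earlier work. Lemma \ref{criterion} is Mitra's
criterion \cite{Mi1,Mi2}, phrased with Gromov products. Carrying a geodesic
across one edge space, as in Lemma \ref{cross}, is also the basic step in
building a ladder. Cutting a path into excursions is standard for trees of
spaces; compare the cut-and-replace procedure of \cite[Chapter 8]{KS}. Our
graph is a variant of the Rips graph, and the last step is the familiar fact
that barely overlapping balls in a hyperbolic space have small intersection
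(compare \cite{CN}). The inequality $(*)$ and its use for Cannon--Thurston
maps are, to our knowledge, new. The only results quoted in the proof of
Theorem \ref{main} are the textbook facts (H1)--(H3) below.

\section{Preliminaries}

A metric space $(Z,d)$ is {\bf $\delta$-hyperbolic} if it is geodesic and each
side of every geodesic triangle lies in the closed $\delta$-neighborhood of
the other two. Each side of a geodesic quadrilateral then lies in the closed
$2\delta$-neighborhood of the other three. We do not assume that $Z$ is
proper. The {\bf Gromov product} is
\[
(a,b)_o=\tfrac12\bigl(d(o,a)+d(o,b)-d(a,b)\bigr).
\]
By the triangle inequality, $(a,b)_o\le d(o,c)$ for every point $c$ of a
geodesic $[a,b]$.

A map $f:Z'\to Z$ is a {\bf $(K,\epsilon)$-quasi-isometric embedding} if
\[
K^{-1}d'(x,y)-\epsilon\le d(f(x),f(y))\le Kd'(x,y)+\epsilon
\qquad(x,y\in Z').
\]
It is a {\bf quasi-isometry} if moreover some bounded neighborhood of its
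image is all of $Z$, and a {\bf $(K,\epsilon)$-quasigeodesic} if $Z'$ is a
compact interval. We use the following facts about a $\delta$-hyperbolic space
$Z$.

\begin{itemize}
\item[(H1)] {\it Stability of quasigeodesics} \cite[III.H.1.7]{BH}. There is
$\kappa=\kappa(\delta,K,\epsilon)$ such that, given a
$(K,\epsilon)$-quasigeodesic and a geodesic in $Z$ with the same endpoints,
each point of either is within $\kappa$ of a point of the other.

\item[(H2)] {\it The four-point inequality} \cite[III.H.1.20--1.22]{BH}. There
is $\Delta$ such that for all $o,a,b,c\in Z$,
\[
d(o,c)+d(a,b)\le\max\{d(o,a)+d(b,c),\ d(o,b)+d(a,c)\}+\Delta.
\]

\item[(H3)] {\it Quasi-isometry invariance} \cite[III.H.1.9]{BH},
\cite[Chapter 5, Proposition 15]{GhH}. If $Z'$ is geodesic and $f:Z'\to Z$ is
a quasi-isometric embedding, then $Z'$ is hyperbolic, and there is $A$ such
that for all $o,a,b\in Z'$,
\[
(a,b)_o\le A\,(f(a),f(b))_{f(o)}+A.
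\]
\end{itemize}

Fix $o\in Z$. The {\bf Gromov boundary} $\partial Z$ consists of the sequences
$(x_n)$ with $(x_m,x_n)_o\to\infty$ as $m,n\to\infty$, where $(x_n)$ and
$(y_n)$ are identified if $(x_m,y_n)_o\to\infty$. Represent points of $Z$ by
constant sequences, and for $\xi,\zeta\in\widehat Z$ put
\[
(\xi,\zeta)_o=\sup\,\liminf_{m,n\to\infty}(x_m,y_n)_o,
\]
the supremum being over sequences representing $\xi$ and $\zeta$. The space
$Z$ is open in $\widehat Z$, and the sets $\{\zeta:(\xi,\zeta)_o>N\}$ form a
neighborhood base at $\xi\in\partial Z$. When $Z$ is proper, this is the usual
compactification by geodesic rays \cite[III.H.3]{BH}.

\begin{lemma}\label{criterion}
Let $i:Y\to X$ be a continuous map of hyperbolic spaces and let $o\in Y$.
Suppose that for every $M$ there is $N$ such that, for all $a,b\in Y$,
\[
(i(a),i(b))_{i(o)}\le M\quad\Longrightarrow\quad(a,b)_o\le N.
\]
Then $i$ has a continuous extension $\hat\imath:\widehat Y\to\widehat X$.
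\end{lemma}

\begin{proof}
If $(x_m,y_n)_o\to\infty$, then $(i(x_m),i(y_n))_{i(o)}\to\infty$. So applying
$i$ to representing sequences gives a well-defined extension $\hat\imath$,
which takes $\partial Y$ to $\partial X$. If $(\xi,\zeta)_o>N$, then some
representing sequences satisfy $(x_m,y_n)_o>N$ for all large $m,n$, and
therefore $(\hat\imath(\xi),\hat\imath(\zeta))_{i(o)}\ge M$. This proves
continuity at the points of $\partial Y$. Continuity on the open set $Y$ is
assumed.
\end{proof}

\section{Trees of Hyperbolic Metric Spaces}

We first recall the setting of \cite{Mi2}.

\medskip
\noindent{\bf Definition:} {\it Let $(X,d)$ be a geodesic space and let
$P:X\to T$ be a $1$-Lipschitz map onto a simplicial tree with edges of length
one. We call $X$ a {\bf tree of hyperbolic metric spaces with the qi-embedded
condition} if there are constants $\delta,K,\epsilon$ and a function
$\eta:[0,\infty)\to[0,\infty)$ with these properties.
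\begin{enumerate}
\item Each vertex space $X_v=P^{-1}(v)$ is $\delta$-hyperbolic in its path
metric $d_v$. The vertex spaces are uniformly properly embedded: if
$x,y\in X_v$ and $d(x,y)\le M$, then $d_v(x,y)\le\eta(M)$.
\item Each edge space $X_e$, the preimage of the midpoint of an edge $e$, is
$\delta$-hyperbolic in its path metric.
\item For each edge $e$ there is a map $f_e:X_e\times[0,1]\to X$ which
identifies $X_e\times(0,1)$ isometrically with the preimage of the interior of
$e$, in its path metric. Each $t\mapsto f_e(z,t)$ is a path of length one.
\item If $e$ runs from $v$ to $w$, then $f_{e,v}=f_e(\cdot,0)$ and
$f_{e,w}=f_e(\cdot,1)$ are $(K,\epsilon)$-quasi-isometric embeddings of $X_e$
in $X_v$ and in $X_w$.
\end{enumerate}}

We have written out the usual conventions that $X$ is geodesic, that $P$ is
$1$-Lipschitz and that the paths in (3) have length one. All three are in
force in \cite{Mi2}; compare \cite[Definition 3.1]{BHLM}. Likewise,
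hyperbolicity of $X$ is understood in \cite{Mi2} whenever $\widehat X$
appears. We need it only in the last step.

We write $[x,y]_v$ for any geodesic of $X_v$ from $x$ to $y$. From now on the
word ``within'' refers to the metric $d$. Since $d\le d_v$, upper bounds on
distances obtained in a vertex space also hold for $d$.

We shall construct the metric $\rho$, prove $(*)$, and then verify the
hypothesis of Lemma \ref{criterion}.

\bigskip
\noindent{\bf Construction of $\rho$}
\medskip

Let $\kappa=\kappa(\delta,K,\epsilon)$ be as in (H1), and set
\[
D=2\kappa+5\delta+2,\qquad L=\eta(D+1),\qquad R=L+2D,\qquad C=2R+1.
\]
Let $V$ be the union of the vertex spaces. By (3), each point of $X$ is within
$\frac12$ of $V$. Define a graph $\G$ with vertex set $V$ by joining distinct
points $x,y$ with an edge of length one when
\[
d(x,y)\le D\quad\text{and}\quad
P(x),P(y)\text{ are equal or adjacent in }T.
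\]
Let $\rho$ be the path metric of $\G$.

\begin{lemma}\label{qi}
For all $x,y\in V$ we have $d(x,y)/D\le\rho(x,y)\le 2d(x,y)+1$. In particular,
$\G$ is connected and the identity of $V$ extends to a quasi-isometry
$\G\to X$.
\end{lemma}

\begin{proof}
The first inequality is immediate. For the second, cut a geodesic of $X$ from
$x$ to $y$ into at most $2d(x,y)+1$ pieces of length at most $\frac12$, and
move each interior division point into $V$ by at most $\frac12$. Consecutive
points are now within $\frac32\le D$ of each other. Their images in $T$ are
vertices at distance at most $\frac32$, hence are equal or adjacent. So
consecutive points are at $\rho$-distance at most one.
\end{proof}

\bigskip
\noindent{\bf Monotonicity of $\rho$}
\medskip

The next lemma compares geodesics in adjacent vertex spaces. What matters is
that the same constant $D$ occurs in its hypothesis and in its conclusion.

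\begin{lemma}\label{cross}
Let $v,w$ be adjacent vertices of $T$. Let $x,y\in X_v$ and $x',y'\in X_w$
satisfy $d(x,x')\le D$ and $d(y,y')\le D$. If $c$ is within $\delta$ of
$[x,y]_v$, then $c$ is within $R$ of $\{x,y\}$ or within $D$ of $[x',y']_w$.
\end{lemma}

\begin{proof}
Let $e$ be the edge joining $v$ and $w$. For $z\in X_e$ write
$z_v=f_{e,v}(z)$ and $z_w=f_{e,w}(z)$, so that $d(z_v,z_w)\le1$.

A geodesic of $X$ from $x$ to $x'$ passes over the midpoint of $e$. By (3) it
meets the unit path from $p_v$ to $p_w$ for some $p\in X_e$. Thus $d(x,p_v)$
and $d(x',p_w)$ are at most $D+1$. Choose $q\in X_e$ in the same way for $y$
and $y'$. By (1), the four segments
\[
[x,p_v]_v,\qquad[y,q_v]_v,\qquad[x',p_w]_w,\qquad[y',q_w]_w
\]
have length at most $L$. Call them {\it short}. All their points are within
$L+D$ of $\{x,y\}$. Since $R=L+2D$, it suffices to show that $c$ is within $D$
of a short segment or of $[x',y']_w$.

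The quadrilateral $x,p_v,q_v,y$ in $X_v$ shows that $c$ is within $3\delta$ of
a short segment or of $[p_v,q_v]_v$. In the first case we are done. In the
second, let $\sigma$ be a geodesic of $X_e$ from $p$ to $q$. By (4) and (H1),
$c$ is within $3\delta+\kappa$ of $z_v$ for some $z\in\sigma$, and $z_w$ is
within $\kappa$ of $[p_w,q_w]_w$. So $c$ is within $3\delta+2\kappa+1$ of
$[p_w,q_w]_w$. The quadrilateral $p_w,x',y',q_w$ in $X_w$ now shows that $c$
is within $5\delta+2\kappa+1\le D$ of a short segment or of $[x',y']_w$.
\end{proof}

We can now prove $(*)$.

\begin{theorem}\label{monotone}
For every vertex $v$ of $T$, every geodesic $[a,b]_v$ and every
$c\in[a,b]_v$,
\[
\rho(a,c)\le\rho(a,b)+C.
\]
\end{theorem}

\begin{proof}
We use induction on $n=\rho(a,b)$, for all vertices $v$ at once. If $n=0$,
then $c=a$. Otherwise let $a=x_0,x_1,\dots,x_n=b$ be a shortest edge path in
$\G$, and let $k$ be the largest index less than $n$ with $x_k\in X_v$.

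\medskip
{\it Case (a): $c$ is within $\delta$ of a point $c'\in[a,x_k]_v$.}
Then $\rho(c',c)\le1$. The inductive hypothesis for $[a,x_k]_v$ gives
\[
\rho(a,c)\le\rho(a,c')+1\le k+C+1\le n+C.
\]

{\it Case (b): $c$ is within $R$ of $x_k$ or of $b$.}
Both points are at $\rho$-distance at most $n$ from $a$, so Lemma \ref{qi}
gives $\rho(a,c)\le n+2R+1=n+C$.

\medskip
{\it Case (c): neither (a) nor (b) holds.}
The triangle $a,x_k,b$ in $X_v$ shows that $c$ is within $\delta$ of
$[x_k,b]_v$. If $k=n-1$, then $d(x_k,b)\le D$, so this segment has length at
most $L$ and $d(c,b)\le L+\delta\le R$. That is Case (b). Hence $k\le n-2$.

The vertices $P(x_{k+1}),\dots,P(x_{n-1})$ are all different from $v$, and
consecutive ones are equal or adjacent. They therefore lie in one component of
$T\setminus\{v\}$. The first and the last are neighbors of $v$, so, as $T$ is
a tree, they are the same vertex $w$. Apply Lemma \ref{cross} with
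\[
x=x_k,\qquad y=b,\qquad x'=x_{k+1},\qquad y'=x_{n-1}.
\]
Since (b) fails, there is $c'\in[x_{k+1},x_{n-1}]_w$ with $d(c',c)\le D$. Thus
$c'$ and $c$ are adjacent in $\G$. As $\rho(x_{k+1},x_{n-1})=n-k-2<n$, the
inductive hypothesis applies in $X_w$ and gives
\begin{align*}
\rho(a,c)&\le\rho(a,x_{k+1})+\rho(x_{k+1},c')+\rho(c',c)\\
&\le(k+1)+(n-k-2+C)+1=n+C.\qedhere
\end{align*}
\end{proof}

It remains to use the hyperbolicity of $X$.

\begin{theorem}\label{main}
Suppose that $X$ is a tree of hyperbolic metric spaces with the qi-embedded
condition, and that $X$ is hyperbolic. Then the inclusion of every vertex
space $X_v$ in $X$ has a Cannon--Thurston map $\widehat{X_v}\to\widehat X$.
\end{theorem}

\begin{proof}
By Lemma \ref{qi} and (H3), $\G$ is hyperbolic. Let $\Delta$ be its constant
in (H2), and let $A$ be the constant in (H3) for the quasi-isometry
$\G\to X$. A superscript on a Gromov product will indicate the metric used.

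Let $o,a,b\in X_v$. The closed $\delta$-neighborhoods of $[a,o]_v$ and
$[b,o]_v$ both meet the connected set $[a,b]_v$, and together they cover it.
So some $c\in[a,b]_v$ lies in both. This point is at $\rho$-distance at most
one from a point of $[a,o]_v$ and from a point of $[b,o]_v$. Theorem
\ref{monotone}, applied to these two geodesics, gives
\[
\rho(a,c)\le\rho(a,o)+C+1,\qquad\rho(b,c)\le\rho(b,o)+C+1.
\]
Substituting in the four-point inequality for $\G$, we get
\[
\rho(o,c)+\rho(a,b)\le\rho(o,a)+\rho(o,b)+C+1+\Delta,
\]
that is, $\rho(o,c)\le2(a,b)^\rho_o+C+1+\Delta$. By Lemma \ref{qi} and (H3),
\begin{equation}\tag{$**$}
d(o,c)\le D\bigl(2A\,(a,b)^d_o+2A+C+1+\Delta\bigr).
\end{equation}
Now suppose that $(a,b)^d_o\le M$, and put $M'=D(2AM+2A+C+1+\Delta)$. Then
$d(o,c)\le M'$, and since $c\in[a,b]_v$,
\[
(a,b)^{d_v}_o\le d_v(o,c)\le\eta(M').
\]
The inclusion $X_v\to X$ is $1$-Lipschitz, so Lemma \ref{criterion} applies
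with $N=\eta(M')$.
\end{proof}

\noindent{\bf Remark:} The proof uses neither local finiteness of $T$ nor
local compactness of any space. It also recovers the linear estimate of
\cite{Mi2}. Indeed, $(**)$ gives a constant $B$, independent of $v$, such that
\[
d(o,[a,b]_v)\le B\,d(o,[a,b])+B
\]
for all $o,a,b\in X_v$ and every geodesic $[a,b]$ of $X$.

\medskip

We end with the consequence for groups drawn in \cite{Mi2}.

\begin{cor}\label{groups}
Suppose that a hyperbolic group $G$ acts on a simplicial tree with finite
quotient. Assume that the stabilizers of vertices and edges are hyperbolic,
and that the inclusions of edge stabilizers in vertex stabilizers are
quasi-isometric embeddings. Then $\Gamma_H\to\Gamma_G$ has a Cannon--Thurston
map for each vertex or edge stabilizer $H$.
\end{cor}

\begin{proof}
After subdividing the tree we may assume that there are no inversions. The
standard tree of spaces $X$ of the quotient graph of groups satisfies the
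qi-embedded condition (see \cite{BF} or \cite[Chapter 2]{KS}). Choose a vertex
$v$ fixed by $H$. The orbit map of a point of $X_v$ is a quasi-isometry
$G\to X$, and it restricts to a quasi-isometric embedding $H\to X_v$. We have
verified the implication in Lemma \ref{criterion} for $X_v\to X$. That
implication survives composition with quasi-isometric embeddings, by (H3), and
it survives moving a map a bounded distance. It therefore holds for
$\Gamma_H\to\Gamma_G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} O. Baker and T. R. Riley, {\it Cannon--Thurston maps do not
always exist}, Forum Math. Sigma {\bf 1} (2013), e3.

\bibitem{BF} M. Bestvina and M. Feighn, {\it A combination theorem for
negatively curved groups}, J. Differential Geom. {\bf 35} (1992), 85--101.

\bibitem{BHLM} I. Bhattacharyya, R. Halder, N. Lazarovich and M. Mj,
{\it Finiteness of Cannon--Thurston fibers}, arXiv:2603.22428.

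\bibitem{Bo} B. H. Bowditch, {\it Stacks of hyperbolic spaces and ends of
3-manifolds}, in Geometry and Topology Down Under, Contemp. Math. {\bf 597},
Amer. Math. Soc., 2013, 65--138.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\it Metric Spaces of
Non-Positive Curvature}, Grundlehren Math. Wiss. {\bf 319}, Springer, 1999.

\bibitem{CT} J. W. Cannon and W. P. Thurston, {\it Group invariant Peano
curves}, Geom. Topol. {\bf 11} (2007), 1315--1355.

\bibitem{CN} I. Chatterji and G. A. Niblo, {\it A characterization of
hyperbolic spaces}, Groups Geom. Dyn. {\bf 1} (2007), 281--299.

\bibitem{GhH} \'E. Ghys and P. de la Harpe (eds.), {\it Sur les groupes
hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. {\bf 83}, Birkh\"auser,
1990.

\bibitem{HS} R. Halder and P. Sardar, {\it Embeddings of trees of hyperbolic
metric spaces and Cannon--Thurston maps}, arXiv:2511.12883.

\bibitem{KS} M. Kapovich and P. Sardar, {\it Trees of Hyperbolic Spaces},
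Math. Surveys Monogr. {\bf 282}, Amer. Math. Soc., 2024; arXiv:2202.09526.

\bibitem{Mi1} M. Mitra, {\it Cannon--Thurston maps for hyperbolic group
extensions}, Topology {\bf 37} (1998), 527--538.

\bibitem{Mi2} M. Mitra, {\it Cannon--Thurston maps for trees of hyperbolic
metric spaces}, J. Differential Geom. {\bf 48} (1998), 135--164;
arXiv:math/9609209.

\bibitem{Mj} M. Mj, {\it Cannon--Thurston maps}, Proceedings of the
International Congress of Mathematicians (2018), World Scientific, 885--917;
arXiv:1712.00760.

\bibitem{MP} M. Mj and A. Pal, {\it Relative hyperbolicity, trees of spaces
and Cannon--Thurston maps}, Geom. Dedicata {\bf 151} (2011), 59--78.

\bibitem{MS} M. Mj and P. Sardar, {\it A combination theorem for metric
bundles}, Geom. Funct. Anal. {\bf 22} (2012), 1636--1707.

\end{thebibliography}

\end{document}
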